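\documentclass[abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{itemsep=0pt}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{opr}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{clm}{Claim}
\newcommand\Ccal{\mathcal{C}}
\newcommand\R{\mathbb{R}}

\title{Folding polyominoes with slits into cubes in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When can a polyomino be folded along its grid lines so that it covers the unit cube? Aichholzer, Lehner and Lindorfer gave an exponential algorithm, which calls unlink recognition, and conjectured that polynomial time suffices.

We prove this for polyominoes of any shape with any number and mixture of holes, excluding one degenerate local configuration: an L-shaped slit along two sides of a square whose fourth corner also lies on the boundary. We show that such a polyomino folds onto the cube if and only if it has a surjective consistent mapping which collapses no square hole to an edge. Hence layer orders, twists and knots can be ignored, and slits of size one never help. The existence of the mapping reduces to \textsc{2-Sat} and graph reachability.
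\end{abstract}

\section{Introduction}

The cube has eleven nets, but many more pieces of squared paper can be wrapped around it once layers may overlap. The puzzles of Beluhov~\cite{puzzle} show how hard it can be to recognise them, and the general problem was posed in~\cite{aich18}. If diagonal and half-grid creases are allowed, then every polyomino with at least ten squares folds, and only small cases need attention~\cite{aich18,czaj}. We work in the grid-folding model, in which the paper is folded only along grid edges, by $\pm90^\circ$ or $\pm180^\circ$. Here arbitrarily large polyominoes fail to fold.

\subsection*{Previous and new results}

Aichholzer et al.~\cite[Thm.~1]{aich19} proved that a polyomino folds onto the unit cube $\Ccal$ if it has a hole which is not \emph{simple}. The simple holes are the unit square, the slit of size 1, the I-slit and the L-slit of size 2, and the U-slit of size 3. They noted that a folding induces a \emph{consistent mapping}, a homomorphism of square complexes to $\Ccal$, and asked whether this necessary condition is sufficient. They also conjectured that slits of size 1 never help.

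Aichholzer, Lehner and Lindorfer~\cite{all} showed that a consistent mapping may force self-intersections or twists, and that checking a given folded state is equivalent to unlink recognition. They classified the foldable tree-shaped polyominoes and the foldable rectangles with square holes, and conjectured that foldability can be decided in polynomial time. Lehner and Shirley~\cite{ls} treated rectangles in which all or none of the holes are I-slits. They also showed that a rectangle with both I-slits and square holes may need arbitrarily many of its holes in order to fold. So inspecting boundedly many holes at a time cannot prove the conjecture.

An L-slit runs along two sides of a unit square. We call it \emph{crowded} if the fourth corner of this square lies on the boundary of the polyomino. Extending the terminology of~\cite{all}, we call a consistent mapping \emph{good} if it never maps the four edges surrounding a square hole, or surrounding the square inside a U-slit, to a single edge of $\Ccal$. A mapping which is not good forces a self-intersection~\cite[Lem.~9]{aich19}.

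\begin{thm}\label{thm:main}
A polyomino without crowded L-slits folds onto $\Ccal$ if and only if it has a good surjective consistent mapping. This can be decided in time polynomial in the number of its squares.
\end{thm}

Both sides of a slit of size 1 have the same image under every consistent mapping, so we obtain the following.

\begin{cor}
Let $P$ be a polyomino without crowded L-slits. If some realisation of $P$ covers $\Ccal$ without self-intersections, however knotted or twisted, then $P$ folds onto $\Ccal$. If $P$ folds onto $\Ccal$, then it still does after closing its slits of size 1.
\end{cor}

Theorem~\ref{thm:main} falls short of the full conjecture, because a crowded L-slit admits one more local mapping, which we describe in the conclusion. Nor does it say that a \emph{given} good mapping can be realised, which is false~\cite{all}. We regard the $90^\circ$ folds of a mapping as a system of curves and simplify this system until it can be realised.

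Sections~\ref{sec:not} to~\ref{sec:map} provide the tools. Section~\ref{sec:piv} constructs foldings around square holes, L-slits and U-slits. Sections~\ref{sec:walls} and~\ref{sec:active} prove the equivalence, and Section~\ref{sec:alg} gives the algorithm.

\section{Notation}\label{sec:not}

By \cite[Thm.~1]{aich19} we may assume that all holes of $P$ are simple. We close all slits of size 1, as a folding of the result restricts to a folding of $P$. From now on \emph{slit} means I-slit, and square holes, L-slits and U-slits are \emph{pivots}. Every statement may be reflected, or \emph{transposed} by exchanging horizontal and vertical.

A pivot surrounds a unit square, its \emph{cell}. As no L-slit is crowded, the eight squares around a cell are present and glued in a cycle. The square inside a U-slit is its \emph{tongue}, and is attached by its \emph{hinge}. The \emph{ends} of an L-slit are its two endpoints. For other pivots, either pair of opposite corners of the cell may serve as ends. The \emph{rays} of an end are the horizontal and the vertical segment leading from it, away from the cell, to the outer boundary. The horizontal (vertical) \emph{gap} of two pivots is the number of columns (rows) between them.

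Let $\bar P$ be the disc obtained by closing all holes. Its maximal strips of squares are the \emph{rows} and \emph{columns}. A \emph{chord} is a maximal grid segment running through the interior of $\bar P$; it separates $\bar P$. Three horizontal chords are \emph{consecutive} if their heights are, and the outer ones each bound a common row with the middle one. A \emph{vertical line} is a component of $\bar P\cap\{x=k\}$, $k\in\mathbb Z$. Vertical lines and columns are the vertices and edges of a plane tree $\Gamma$. A horizontal slit \emph{sits} on the vertical line through its midpoint, and its \emph{axis} is the vertical chord through that point.

According to the parity of their position, vertical edges fall into two \emph{classes} $s,s'$, and horizontal edges into two classes $t,t'$. A horizontal slit has the class of the vertical edges at its endpoints. Two horizontal slits of different classes which cut the same column are \emph{staggered}.

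Close the pivots and cut along all edges of one class. The pieces are the \emph{atoms} of this class, and a tongue counts as an atom of the class of its hinge. Thus the columns at a vertical line on which $k$ slits sit form $k+1$ vertical atoms.

A \emph{vertical thread} is a simple path or cycle in $\bar P$ made of interior vertical edges and whole horizontal slits. Its vertical edges have a common class. A \emph{wall} is a hinge, a closed thread, or a thread with both endpoints on the outer boundary. Every wall separates $P$. Walls are \emph{nested} in a given order if each separates the earlier from the later ones. A \emph{flap} is a wall consisting of one slit and two segments leaving its endpoints in the same direction.

\section{Folding model}

We use the model of \cite[Sec.~3]{all}. A blueprint maps each square isometrically into $\R^3$, and a realisation is a piecewise linear embedding close to it. A realisation is valid if it is ambient isotopic to the flat embedding. By \cite[Thm.~3.4]{all} this holds if and only if its image lies in a polyhedral sphere, so it suffices that it lies in an embedded disc. We say that $P$ \emph{folds} if some blueprint onto $\Ccal$ has a valid realisation.

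We construct foldings in four ways. The first is used throughout \cite{aich19,all}.

\begin{lem}[Rolling]\label{lem:roll}
Let a chord cut $P$ into $P_1$ and $P_2$, and suppose that the squares of $P_1$ along it form a strip. Then $P_2$ can be folded flat onto this strip, with any prescribed square on top. In particular $P$ folds if $P_1$ does.
\end{lem}
\begin{proof}
Close the holes of $P_2$. Its strips parallel to the chord form a tree. Starting at the leaves, fold in the overhanging ends of each strip and then fold it onto its parent. Each fold can be made to either side.
\end{proof}

So we may close all holes that we do not need, roll up everything outside a rectangle, and fold the full rectangle instead, provided that the squares present in $P$ cover $\Ccal$.

A map $P\to\R^2$ is \emph{drawable} if it is a uniform limit of piecewise linear embeddings. A map $h\colon P\to\R$ is drawable if $(h,0)$ is.

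\begin{lem}[Drawing]\label{lem:graph}
Let $N$ be a square complex, and let $E\colon N\to\R^3$ be ambient isotopic to a realisation of a blueprint $N\to\Ccal$. Let $g\colon P\to N$ be a homomorphism whose composition with the blueprint is onto $\Ccal$. If two coordinates of $E\circ g$ form a drawable map, then $P$ folds.
\end{lem}
\begin{proof}
Replace these coordinates by a nearby embedding into $\R^2$ and keep the third. The image lies in the graph of a piecewise linear function on the plane, so the embedding is valid. Now apply the isotopy.
\end{proof}

For a flat net $N$ it is thus enough that \emph{one} coordinate of $g$ is drawable. The other may be arbitrarily complicated.

\begin{lem}[Pushing]\label{lem:push}
Let a \emph{strap} of two squares be attached to the rest of $P$ only at its two short ends. If in a valid realisation it is innermost on two adjacent faces, or outermost on both, then it can be moved to the two opposite faces.
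\end{lem}
\begin{proof}
Its ends lie on opposite edges of $\Ccal$. Move it through the interior of the cube, or through the exterior ball in the $3$-sphere.
\end{proof}

\begin{lem}[Zipping]\label{lem:zip}
Suppose that gluing boundary edges with equal images under a consistent mapping turns $P$ into a disc. Suppose that the squares of this disc can be ordered on each face so that, at every edge of $\Ccal$, no two $90^\circ$ folds cross, no $90^\circ$ fold starts inside a $180^\circ$ fold, and no two $180^\circ$ folds interleave. Then the mapping has a valid realisation.
\end{lem}
\begin{proof}
The conditions give an embedding away from the corners of $\Ccal$. On a small sphere around a corner it leaves disjoint arcs and circles, and these can be spanned by disjoint discs inside the sphere. So the disc embeds.
\end{proof}

\section{Consistent mappings to the unit cube}\label{sec:map}

A \emph{crease} of a consistent mapping is an edge folded by $90^\circ$. The creases determine the mapping up to symmetries of $\Ccal$. Give each edge of $P$ the direction $1$, $2$ or $3$ of its image. Opposite sides of a square have equal directions, adjacent sides have different ones, and each direction occurs an even number of times around each hole. Conversely, every such labelling comes from a consistent mapping. This yields the following local rules, compare \cite[Sec.~4]{aich19} and \cite[Sec.~4]{ls}.

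At an interior vertex there are no creases or two collinear ones.

At a vertical slit, compare the directions of the horizontal edges in the two adjacent columns. If they differ, then a vertical crease passes along the slit, no crease meets its midpoint, and on each side there are horizontal creases at both endpoints or at neither. If they agree, then no vertical crease meets the slit, a horizontal crease may pass through its midpoint, and an even number of horizontal creases meet its endpoints.

The four edges around a pivot are mapped to four edges or, as the mapping is good, to two. In the first case the pivot can be closed, keeping a tongue as an extra square on either side of the paper. In the second case the pivot is \emph{active}. Say its top and left edge have direction 1 and the others direction 2. The rows above and below the cell both cross the columns to its left and right, so either both rows or both columns have direction 3 across them. Up to transposition we get the following picture. A \emph{band} of two horizontal creases runs along the top and the bottom side of the cell, and a vertical crease, a \emph{stem}, leaves each of the two ends. We count the two sides of the cell as parts of the band.

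The \emph{type} of an active pivot is the face of $\Ccal$ containing the images of its corners. The band is mapped to the boundary of this face, and the stems are perpendicular to it. The eight surrounding squares cover all faces except the opposite one.

The creases therefore split into hinges and maximal threads, which we call \emph{curves}. A curve goes straight on whenever it can, except that it makes a U-turn through a slit which lies on a perpendicular crease. Horizontal and vertical curves never cross, and two vertical curves can cross only at the midpoint of a slit. An end of an active pivot is a \emph{junction}: one curve stops there as a stem and another passes as a \emph{bar}. Curves without stems are walls. Conversely, every set of walls in which no horizontal wall crosses a vertical one defines a good mapping.

For a set of walls and a base square, the \emph{word} of a square lists the classes of the walls separating it from the base, in order. Vertical letters move the image around a \emph{belt} of four faces, and we call the other two faces its \emph{caps}. Nested walls $ss's$ cover the belt, and so do two crossing walls. Squares joined by a word in one vertical and one horizontal letter have images with a common corner. This gives the following.

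\begin{lem}\label{lem:word}
Suppose that the first horizontal letter of a word is $t$, and that the word ends on the cap opposite to the one entered by this letter. Then both $s$ and $s'$ occur after this letter, or the first two horizontal letters extend to a subword $ttt'$ or $tt't$.
\end{lem}
\begin{proof}
Otherwise only one vertical and one horizontal letter occur after the first $t$, so the last face touches the first cap.
\end{proof}

\section{Folding around pivots}\label{sec:piv}

The \emph{block} is the $3\times3$ square around an active pivot with a horizontal band. Remove the cell, glue the two edges at each end to obtain a disc, and order the squares on each face by their column. Each column contributes at most one square to a face, and no two $90^\circ$ folds between the same two columns lie on the same edge of $\Ccal$. So Lemma~\ref{lem:zip} applies, with either direction of the order. After ungluing we can insert the inner square of an L-slit in its place in the order, or even the inner squares of both L-slits with these ends. They merely extend collars of the boundary, so the realisation stays valid. We use the same remark for all pivots below.

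\begin{lem}\label{lem:overlap}
If a vertical slit enters the row of a pivot, then $P$ folds.
\end{lem}
\begin{proof}
Let the cell be $[0,1]^2$ and the slit $\{k\}\times[0,2]$, where $k\ge2$. Reduce to $[-1,k+1]\times[-1,3]$. Fold the part $x\geq2$ as an accordion onto the back of the column $[1,2]$, and then the top row onto the front. Fold the resulting block with the back of its right column innermost. The two squares to the right of the slit form an innermost strap, and pushing it covers the sixth face.
\end{proof}

Assume from now on that this does not occur. Removing the row of a pivot $K$ leaves parts of $\bar P$ attached along its top, said to be \emph{above} $K$, and parts attached along its bottom. A horizontal edge above $K$ is \emph{near} for $K$ if it has the class of the top side of $K$, and \emph{far} otherwise. The other three directions are treated alike. The next two lemmas extend foldings from \cite[Sec.~3.2]{aich19} from straight segments to threads.

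\begin{lem}\label{lem:far}
Let a vertical thread $\theta$ start upwards at the upper end of a pivot $K$ and never enter its row. Let it end on the outer boundary or at the upper end of another pivot in this row. If some far horizontal chord or flap above $K$ does not cross $\theta$, then $P$ folds. It also folds if some hinge is far for $K$.
\end{lem}
\begin{proof}
Extend $\theta$ straight down along the one or two pivots. Keep it flat, as well as the chords along their other vertical sides, the chords bounding their row, and the far wall. Fold all other edges by $180^\circ$. This maps $P$ into the block with one or two squares added on top, on one side of the stem. A second pivot is mirrored onto $K$; if this gives two inner squares, shrink them to lie side by side. The added squares cover the sixth face, and ordering by columns still works. The vertical coordinate of the map is drawable by Lemma~\ref{lem:tame} below, so Lemma~\ref{lem:graph} applies. For a hinge take for $\theta$ a ray and draw the horizontal coordinate instead.
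\end{proof}

Every vertical slit has a flap that does not cross a given ray. Hence we may assume the following, and its transpose, for every pivot $K$.
\begin{equation}\label{eq:F}\tag{F}
\parbox{0.87\textwidth}{No vertical slit enters the row of $K$. All vertical slits and horizontal hinges are near for $K$. Every far horizontal chord crosses the vertical rays of $K$ on its side.}
\end{equation}
A pivot in another row has exactly one horizontal side which is far for $K$. So the rows containing pivots are linearly ordered, and creases along far sides run straight. If a vertical slit lies between two pivots, then their vertical gap is even. If two pivots lie in adjacent rows, then there is no vertical slit at all.

\begin{lem}\label{lem:odd}
If two pivots with odd vertical gap have their facing ends joined by a vertical thread between their rows, then $P$ folds.
\end{lem}
\begin{proof}
If they share a column, take the thread straight. Keep flat the thread, extended straight along both pivots, their other vertical sides, and the chords bounding their rows. This maps $P$, with drawable vertical coordinate, into a rectangle of height five with two pivots in equal or adjacent columns. Make both active with horizontal bands and a common stem, so that their types are opposite. Zip and order by columns, with the top row outside the bottom row.
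\end{proof}

\begin{lem}\label{lem:row}
Let $H$ lie to the left of $K$ in the same row, with even gap and with their bottom sides on one chord. Let the lower left corner of $K$ be an end, and let $\varepsilon$ be the vertical ray from the upper end of $H$. Let a horizontal thread $\theta$ start at the upper right corner of $H$, enter neither their row nor the column of $K$, and not cross $\varepsilon$. Then $P$ folds if $\theta$ reaches
\begin{enumerate}[label=(\roman*)]
\item the outer boundary, or
\item the bottom of a row containing a pivot $K'$ in the column of $K$ whose lower left corner is an end, or
\item the bottom of a row containing a pivot $K'$ in the column of $K$ whose upper left corner is an end, and a pivot $H'$ whose lower end lies on $\varepsilon$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:F}, the rows traversed by $\theta$ cross the rays of $H$ and $K$. So we may shorten $\theta$ until it climbs monotonically, and reduce to a rectangle. In case (i) its top row is cut above the endpoint of $\theta$.

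Give $K$ and $K'$ a common vertical band, and give $H$ and $H'$ horizontal bands. The bottom side of $H$ becomes a stem of $K$, and its top side continues along $\theta$. In case (ii), $\theta$ becomes a stem of $K'$. In case (iii) it becomes the bottom side of $H'$, and the top side of $H'$ becomes a stem of $K'$. All other curves run straight. The types of $H$ and $K$ differ, so the mapping is surjective. Zip the pivots, and glue the two edges on each side of each slit of $\theta$. This gives a disc.

Suppose that the upper end of $H=[0,1]^2$ is $(0,1)$. Order the squares on each face by rows, and within a row monotonically by $x$. Use increasing $x$ in the bottom row, keep the direction across horizontal creases and zipped pivots, and reverse it across horizontal $180^\circ$ folds. Only equal or adjacent rows are glued. Between two rows the $90^\circ$ folds are parallel and the $180^\circ$ folds are nested. The only edge of $\Ccal$ carrying both kinds between the same two rows is the image of $\theta$. It separates the type $f$ of $H$ from a face $b$. Between the rows $i$ and $i+1$, with $i$ even, we find from left to right folds on $b$, then creases, then folds on $f$. In row $i$ the coordinate $x$ increases on $f$ and decreases on $b$, and in row $i+1$ it is the other way round. So the folds enclose no crease, and Lemma~\ref{lem:zip} applies.

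Suppose that the upper end is $(1,1)$. Case (i) follows from Lemma~\ref{lem:far}. So does case (iii) if $H'$ is in the column of $H$, and otherwise Lemma~\ref{lem:odd} applies to $H'$ and $K'$. In case (ii) order by columns, treating the column of $K$ and its two neighbours as one. Within a column order by height, reversing the direction across vertical $180^\circ$ folds. The last three columns are ordered like a transposed block, and the first three like a block. In between, the vertical folds are nested, and they enclose only free edges of the last column. Again Lemma~\ref{lem:zip} applies.
\end{proof}

\section{Mappings without active pivots}\label{sec:walls}

\begin{thm}\label{thm:walls}
If some set of walls defines a surjective mapping, then $P$ folds.
\end{thm}

We first find drawable families of walls, and then treat crossing and non-crossing walls in Propositions~\ref{pro:cross} and~\ref{pro:nets}.

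\subsection{Tame walls and rings}

A family of vertical walls has a \emph{hairpin} if two of its slits sit on one line. It is \emph{tame} if it has no hairpin, no staggered slits and no hinge. We call a non-crossing family \emph{drawable} if the horizontal coordinate obtained by folding all other vertical edges by $180^\circ$ is drawable.

\begin{lem}\label{lem:tame}
A tame family of nested vertical walls is drawable if consecutive walls meet no common vertical line. The first and the last wall may be replaced by the whole boundary of an atom. Alternatively, we may add one chord which branches off between two consecutive walls and is not of their class.
\end{lem}
\begin{proof}
Close all unused holes. The result is a thickening of a plane graph, obtained from $\Gamma$ by opening a $4$-cycle at each slit, and it suffices to draw this graph. The $4$-cycles are edge-disjoint. In each of them the endpoints of the slit have the same coordinate, and the two copies of its midpoint lie on opposite sides. So we may pinch the endpoints together. We get a plane tree in which each wall is a vertex, and the edges on its two sides form two intervals in the cyclic order. This is all we use, so the chords on one side of a column may also count as one wall.

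Draw a path through the walls with increasing second coordinate. Each remaining branch maps to the same unit interval as an edge of the path next to it in the cyclic order. Draw it in a thin neighbourhood of this edge. The branches leaving an atom are drawn one after another beyond the end of the path. For an additional chord, reverse the second coordinate of the path if necessary, so that its branch lies on the side to which it must leave.
\end{proof}

A \emph{ring} is one of the following families of crossing vertical walls, where $\sigma$ is the axis of a slit.
\begin{enumerate}[label=(R\arabic*)]
\item $\sigma$ and a tame wall crossing it once.
\item $\sigma$ and the boundary of the atom between two slits with axis $\sigma$.
\item Two crossing walls whose only slits are two staggered ones.
\end{enumerate}
A \emph{pair} consists of a chord or flap, followed by a parallel chord of the other class.

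\begin{lem}\label{lem:ring}
$P$ folds if it has a ring and, not crossed by it,
\begin{enumerate}[label=(\alph*)]
\item two disjoint horizontal atoms of different classes, or
\item nested walls $tt't$, or
\item a horizontal wall $\tau$ followed by a vertical pair. Here we assume that the ring is (R2), or (R1) with a flap, and that no slit of the pair cuts a column along $\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
The ring maps $P$ to the boundary of a square, the cross-section of the belt. We claim that this map is drawable. In (R1), draw the $4$-cycle of the crossing around the square, pinch the others, and draw the attached trees outside. In (R2), the two slits give three parallel paths. Draw the middle one along one half of the square, and the other two side by side along the other half, with the attached trees between them. In (R3) we have two $4$-cycles with a common edge. If both wind around the square, draw them as in (R2). Otherwise draw the second outside the first.

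Now $P$ maps to a complex $N$ in the cylinder over the square, consisting of the belt and some attached squares. In (a) and (b) these can be folded over both caps, and Lemma~\ref{lem:graph} applies.

In (c), let $\sigma$ have class $s$. Suppose that the pair starts with $s'$. Then the chord next to $\sigma$ on the side away from $\tau$, together with $\sigma$, $\tau$ and the pair, forms the cube net $s's\,t\,s's$, and Lemma~\ref{lem:tame} applies. Otherwise $N$ has a strip of three squares above the belt, which can be folded over both caps. Embed it with its last two squares squeezed above one face of the belt, so that they fit between the two paths of (R2). Draw the tree containing the pair as in Lemma~\ref{lem:tame}.

This needs care only if the pair lies beyond an endpoint of $\sigma$, in a branch attached to its line. Then take for $\tau$ the horizontal chord through that endpoint, and move all columns attached to this line beyond $\tau$ to the second square of the strip.
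\end{proof}

\begin{lem}\label{lem:tworings}
If the axes of a horizontal and a vertical slit do not cross, then $P$ folds.
\end{lem}
\begin{proof}
Call the axes $\sigma$ and $\tau$. Unless $\tau$ crosses a vertical chord through an endpoint of the horizontal slit, Lemma~\ref{lem:ring}(b) applies after transposition. By symmetry we may thus assume that $\sigma$ and $\tau$ leave a common endpoint $(0,0)$ downwards and to the left. Let the slits lie on $y=-d$ and $x=-e$. They are disjoint, so we may assume $e\ge2$. Reduce to $[-e-1,2]\times[-d-1,2]$ without the positive quadrant.

If $e$ is odd, fold the leftmost column onto the front. Fold the rows below $y=-1$ as an accordion onto the back, and also the top row. Fold the columns left of $x=-1$ as an accordion onto the front, and also the rightmost column. Wrap the remaining three squares around a corner of $\Ccal$. The strap below the horizontal slit is innermost, and the strap left of the vertical slit is outermost. Pushing both covers the other three faces.
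\end{proof}

\subsection{Slits in a polyomino that does not fold}

For the rest of this section suppose that $P$ does not fold.

\begin{lem}\label{lem:slits}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item No horizontal chord separates the axes of two horizontal slits. In particular, slits sitting on one line have the same axis.
\item A line on which two slits sit contains only one chord.
\item Given three consecutive horizontal chords, all vertical hinges and all horizontal slits not on the middle chord have the same class.
\item If there are staggered horizontal slits, then their heights differ by one, and $P$ has neither pivots nor vertical slits.
\item If two vertical slits sit on one line, then all vertical hinges and horizontal slits have the same class. So all vertical walls of the other class are chords.
\end{enumerate}
\end{lem}
\begin{proof}
(a) One axis and a flap pointing away from the chord form a ring, and the other axis starts a pair. Apply Lemma~\ref{lem:ring}(c).

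(b) Transpose, and let the slits lie at $x=a<b$, with a second chord to their right. Then the vertical chords at $x=a,a+1,a+2$ exist. They cross neither the left flap of the first slit nor the second chord. These five walls form a cube net, and Lemma~\ref{lem:tame} applies.

(c) Suppose that two of them differ in class. For each take the tongue, or the atom on the side of the slit facing away from the middle chord. If these atoms are disjoint, then they form a cube net with the three chords, and Lemma~\ref{lem:tame} applies. Otherwise, by (a) and Lemma~\ref{lem:overlap}, the slits are staggered and their flaps cross. Apply Lemma~\ref{lem:ring}(b).

(d) The first claim follows from (c). Staggered slits cannot both be near for a pivot. By (c), the axis of a vertical slit would contain one of them. This axis and a flap pointing away from both form a ring, which misses the atom below the lower and the atom above the upper slit. Apply Lemma~\ref{lem:ring}(a).

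(e) Otherwise choose two atoms as in (c), facing away from the common axis. By (d) they are disjoint. Each meets at most one of the three or more atoms on the line. So a remaining one forms a ring with the axis, and Lemma~\ref{lem:ring}(a) applies.
\end{proof}

By (b), the atoms on a line with several slits all have the same two neighbours in $\Gamma$. So any of them can be moved to the other side of the walls through these slits, unless it meets a horizontal wall or atom that must not be crossed. We call such an atom \emph{pinned}. A hairpin splits the atoms on its line into at least three \emph{runs}, lying on alternate sides.

The \emph{closure} of a set of squares in a class is the union of the atoms of this class meeting it. Suppose that a wall $\omega$ is next to a chord of another class in a nested sequence. We \emph{tighten} $\omega$ by replacing it with the corresponding wall on the boundary of the closure of the region behind the chord. The new wall is tame. Indeed, if $\omega$ is perpendicular to the chord, then the closure contains an initial segment of the atoms on each line. If it is parallel, then the new wall is a chord or a flap by (b).

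\begin{lem}\label{lem:pair}
Let $Z$ be a connected set of squares, and let two vertical walls of different classes both separate a square $q$ from $Z$. Then some square is separated from $Z$ by a pair, or by two crossing flaps of staggered slits.
\end{lem}
\begin{proof}
A hinge among the two walls can be replaced by the chord through it, by Lemma~\ref{lem:overlap}. So both vertical atoms containing $q$ miss $Z$. Let $T\subseteq\Gamma$ be the subtree of columns meeting $Z$. A vertex at distance two from $T$ gives a pair of chords, so assume that there is none. Then every column cut by a slit is in $T$, since it has neighbours on both sides.

Let $e$ be the column of $q$. If $e$ is in $T$, then on both of its lines sits a slit separating $q$ from $Z$ within $e$. Their flaps towards $q$ cross. Otherwise $e$ is not cut, and one of its lines is in $T$. A slit sits on this line, as the atom of $q$ there misses $Z$, and $e$ is attached to it by a chord other than the axis. The flap and this chord form a pair.
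\end{proof}

If a horizontal wall separates a ring (R1) or (R2) from such a pair, then the last hypothesis of Lemma~\ref{lem:ring}(c) holds. Indeed, the slit of the pair does not sit on the line of $\sigma$ by (b). If it were staggered with a slit of the ring, then by (d) the wall would be a chord through one of the two, and would cross $\sigma$.

\subsection{Crossing walls}

\begin{lem}\label{lem:stagger}
No horizontal wall $\tau$ separates two crossing flaps of staggered slits from a vertical pair, or from two other such flaps.
\end{lem}
\begin{proof}
Let the flaps point down from $W=[-1,1]\times\{0\}$ and $W'=[0,2]\times\{1\}$. All horizontal walls are chords. By Lemma~\ref{lem:ring}(c), a chord separating such flaps from a pair crosses both axes. A chord missing an axis has a pair on that side. So, exchanging the two sides if necessary, we may assume that every possible $\tau$ crosses all the axes of the crossing flaps. By Lemma~\ref{lem:slits}(c), two other flaps would then point up from slits at heights 1 and 2.

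Roll up what is not needed, and fold the row below $W$ onto the back. In the second case also fold the row above height 2, onto the side specified below. Now fold along vertical edges, keeping flat the flap of $W'$, and also the pair or the second flap at height 1. Fold each side of the column $c=[-1,0]$ as an accordion onto the front of $c$, tucking the side without the second structure inside. The flap of $W'$ is next to $c$, so if it is tucked in, it leaves through the open side. Thus the strap below $W$ stays backmost.

With a pair, we fold the remaining rows to the front, wrap the result around $\Ccal$ with the strap innermost, and push the strap.

With two other flaps, let $c'$ be the column that plays the role of $c$ for them. If $c'=c$, put the second strap on the back. Otherwise put it on the front, and tuck everything beyond $c'$ behind $c'$. Both straps are now exposed, and each can be opened into a square tube as in Lemma~\ref{lem:push}. The tubes are joined along $\tau$. Turning one by $90^\circ$ so that it slides over the other covers $\Ccal$.
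\end{proof}

\begin{pro}\label{pro:cross}
No set of walls containing two crossing ones defines a surjective mapping.
\end{pro}
\begin{proof}
Let two vertical walls cross at the midpoint of a slit $W$ with axis $\sigma$. One of them is $\sigma$, or else leaves $\sigma$ at a slit $W'$ staggered with $W$. By Lemmas~\ref{lem:slits}(d) and~\ref{lem:tworings}, no two horizontal walls cross.

Consider words from $W$ to the two caps. Either their first horizontal letters differ, or Lemma~\ref{lem:word} applies to one of them. Beyond any wall, and between two nested walls of the same class, there is an atom of that class. So, avoiding the two crossing walls, we find one of the following:
\begin{enumerate}[label=(\alph*)]
\item disjoint horizontal atoms $X,X'$ of different classes;
\item nested walls $tt't$;
\item a horizontal wall $\tau$, and a square separated from it by vertical walls of both classes.
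\end{enumerate}

Suppose first that $\sigma$ is one of the walls. In (b) and (c), some atom on its line is separated from the horizontal walls by the second wall. It gives a ring (R2), or (R1) with a flap, and Lemmas~\ref{lem:ring}, \ref{lem:pair} and~\ref{lem:stagger} give a contradiction. In (a), each of $X,X'$ meets at most one atom on the line of $\sigma$, and an atom meeting neither gives a ring. Otherwise $W$ is the only slit on $\sigma$, and the second wall separates $X$ from $X'$. A separating wall of this class with the fewest slits is tame, since at most two atoms on any line are pinned. It forms a ring (R1) with $\sigma$.

Now let $W=[-1,1]\times\{0\}$ and $W'=[0,2]\times\{1\}$. All horizontal walls are chords, and none passes through $W$. In (b) and (c) take the two flaps pointing away from the first of them, and use the same three lemmas.

In (a) we are done if both downward flaps or both upward flaps avoid $X$ and $X'$. Neither atom contains a row adjacent to $W$. So otherwise, by Lemma~\ref{lem:slits}(c), they are bounded by chords at heights $-1$ and $2$. The same lemma then shows that all slits of the class of $W$ lie on the chord through $W$, and all others on the chord through $W'$. Hence each wall has at most one slit, and the two crossing walls form a ring (R3).
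\end{proof}

\subsection{Non-crossing walls}

\begin{lem}\label{lem:nets}
If non-crossing walls define a surjective mapping, then up to symmetry $P$ contains one of the following, where the walls are nested and cross none of the atoms.
\begin{enumerate}[label=(N\arabic*)]
\item $ss's$, and disjoint atoms $X,X'$ of classes $t,t'$.
\item $ss's$, and $tt't$ leading away from all three.
\item $ss'tss'$; or $ss'ts's$ with an $s$-atom between the two walls $s'$.
\item $ss'ts$, and a $t'$-atom $X'$ on the first side of $t$.
\item $ss'ttt'$, and an $s$-atom $Y$ between the two walls $t$.
\item $sts't's$.
\end{enumerate}
\end{lem}
\begin{proof}
The walls are the edges of a labelled tree. We first show that some path contains an alternating triple such as $ss's$ or $tt't$. Suppose not. For any two parallel walls of different classes, consider the subtree between them. If these subtrees have a common vertex, then the face opposite to its image is missed. Otherwise two of them are disjoint, which gives a path containing $s'stt'$. All walls $s'$ then lie beyond this $s$, and all walls $t'$ beyond this $t$. The squares beyond none of them share a corner $o$ of $\Ccal$. The squares at or beyond walls $s'$ are joined by words in $s',t$, so they share a neighbour of $o$. The same holds for $t'$. But only five faces contain $o$ or one of two given neighbours.

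So there is a triple $ss's$. Suppose that neither of two walls $t,t'$ separates the other from the middle wall of such a triple. Then we get (N1), (N4) or (N6), according to how many of them lie on the path of the triple. Assume that this never happens.

Let $e$ be the middle wall of a triple. All horizontal walls met first from $e$ have the same class $t$. Apply Lemma~\ref{lem:word} to a path from $e$ to the opposite cap, with first horizontal wall $\tau$. Let $e^*$ be the wall $s$ of the triple on the side of $\tau$.

Suppose that only one vertical class follows $\tau$. If $e^*$ lies on the path between the first two horizontal walls, then another $s$ must follow, as otherwise the path ends on the belt. So we find a wall $s$ before $\tau$, an $s$-atom between the first two horizontal walls, or a wall $s$ after the second. With the subword $ttt'$ these give (N1), (N5), and (N1) or (N4), respectively. With $tt't$ they give (N2), the transpose of (N1), and the transpose of (N1) or (N4).

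Suppose that both classes follow $\tau$, and that (N3) does not occur. Then we have nested walls $s,e,\tau,e',s$ with $e'$ of class $s'$. No wall $s'$ lies beyond a wall $s$, or separates two walls $s$ on the same side of $\tau$, and no wall $s$ lies between $e$ and $e'$. If there is no wall $t'$, then as above every square contains a corner $o$ or one of two neighbours, a contradiction.

Otherwise our assumption, applied to $e$ and $e'$, puts all horizontal walls on the path between them. Three of them would give (N4) or a transposed (N1). So there are two, and no vertical wall separates them, as this would give (N6). The two outer parts then lie on one belt. The middle part has no wall $s$ and covers only one cap, a contradiction.
\end{proof}

Each of the six configurations maps $P$ onto a flat tree of squares that folds onto $\Ccal$. By Lemma~\ref{lem:graph} it suffices to make either its vertical or its horizontal walls drawable. If both families contain hinges, we need one more construction.

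\begin{lem}\label{lem:hinge}
In (N1) or (N4), let the vertical walls be tame apart from hinges. For such a hinge let $\sigma$ be the chord through it, and $Q$ the side of $\sigma$ without other vertical walls. Delete each $Q$, keeping the tongue of its hinge, and at most one tongue whose hinge lies on a horizontal chord crossing $\sigma$. If the mapping stays surjective, then $P$ folds.
\end{lem}
\begin{proof}
Roll $Q$ onto the adjacent column, with the first tongue on the outside of the fold along $\sigma$, and the second on top of the packet. The first tongue becomes a square attached at the outer boundary, so its hinge becomes a chord and the vertical walls are tame. In the proof of Lemma~\ref{lem:graph}, the second hinge lies on a ridge or in a valley of the graph. Turning the paper over if necessary, its tongue can stand vertically there.
\end{proof}

\begin{pro}\label{pro:nets}
None of (N1) to (N6) occurs.
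\end{pro}
\begin{proof}
Whenever Lemma~\ref{lem:pair} produces crossing flaps below, we have a surjective mapping that contradicts Proposition~\ref{pro:cross}. So we assume that it produces a pair. If $P$ has staggered slits, then the walls of one direction are chords. This settles all cases except (N3) and (N5), so in the other four we assume that there are none.

\smallskip\noindent(N6) The horizontal walls are not hinges. If they have a hairpin, then by Lemma~\ref{lem:slits}(e) each is next to a vertical chord. Tighten them.

\smallskip\noindent(N2) Replace the last two horizontal walls by a pair. If it starts with $t$, we have (N1). Otherwise replace the first wall by one bounding the closure of the region behind the second. By Lemma~\ref{lem:slits}(a) and (b) it is a chord or a flap, and the horizontal walls are tame.

\smallskip\noindent(N3) The horizontal wall $\tau$ must have a hairpin, so the vertical walls of one class are chords. In the first form we tighten $\tau$.

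In the second form, tighten the walls $s'$ towards the ends unless they are chords. They cut off regions $B,B'$. Each of $B$, $B'$ and the $s$-atom meets an interval of the atoms on any horizontal line. Choose $\tau$ with the fewest slits among the walls of its class that separate $B$ from $B'$ and do not cross the atom. Three runs of a hairpin are then pinned by three different sets, and the middle one is alone on its side of $\tau$, say $B'$. So $B'$ is bounded by a flap, the walls $s$ are chords, and the atom can be replaced by the side of a chord. The two walls $s'$ cross the horizontal line of the hairpin at different places, so they meet no common vertical line. By Lemma~\ref{lem:tame} the vertical walls are drawable.

\smallskip\noindent(N1) Choose the vertical walls with the fewest slits. Suppose that they have a hairpin, and take three consecutive runs. An unpinned outer run could be moved, so the outer runs are pinned by $X$ and $X'$. The middle run could be moved too, unless it is the whole region cut off by an outer wall $s$. In that case $X$ and $X'$ are not tongues, and lie on the same side of the wall $s'$. If one of them lies between two slits, then $s'$ is a chord by Lemma~\ref{lem:slits}(e). We then merge that atom with all atoms on its line that lie farther from $s'$, by closing slits. The atoms stay disjoint by Lemma~\ref{lem:slits}(b), and their boundaries become tame.

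So the vertical walls are tame apart from hinges. A hinge can be replaced by its chord $\sigma$ unless $\sigma$ crosses one of the atoms, say $X$. Lemma~\ref{lem:hinge} then applies, unless $X'$ lies in $Q$ and is not a tongue of the kind kept there. In that case, if $X'$ is a tongue, replace its hinge by the chord through it. As $Q$ contains no vertical wall, we can merge atoms away from $\sigma$ as before, and the horizontal walls become tame.

\smallskip\noindent(N4) Again choose the vertical walls with the fewest slits, and let $\tau$ be the wall $t$. Suppose that they have a hairpin. By Lemma~\ref{lem:slits}(e), either $\tau$ is a chord or $X'$ is bounded by chords.

In the first case the outer runs are pinned by $\tau$ and $X'$, and the middle run is the region cut off by the last wall. It lies between $X'$ and $\tau$ and also beyond $\tau$, which is absurd.

In the second case $\tau$ must have a hairpin, so it is next to a vertical chord. Tighten it, adding $X'$ to the region if the chord is $s'$. The result is tame, since $X'$ meets all or none of the atoms on a line with two slits.

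Hinges are treated as in (N1). For the last wall, the $t$-atom containing the cell of its U-slit takes the role of $X$.

\smallskip\noindent(N5) Let $\tau,\tau_2$ be the two walls $t$. Replace the two walls at each end by a pair. If this exchanges the classes at the vertical end, then $Y$ can be replaced by an $s$-atom there, and the transposed Lemma~\ref{lem:pair} is not needed; we return to this case at the end of the proof. If it exchanges them at the horizontal end, we have nested walls $tt't$ and vertical atoms of both classes, a transposed (N1). So assume that the classes are unchanged, and let $X'$ be an atom beyond the last chord.

If $Y$ is a tongue, take the $t$-atom containing its cell, and merge it with the atoms on its line that lie away from the vertical pair. Its boundary and that of $X'$ are tame.

Otherwise enlarge $Y$ by closing slits as long as it crosses neither $\tau$ nor $\tau_2$. The vertical walls are drawable unless $Y$ lies between two slits, or has a slit staggered with that of the pair. So the axis $\sigma$ of these slits crosses $\tau$ or $\tau_2$ beyond each of them. If $\tau$ has a hairpin, then $s'$ is a chord, and we tighten $\tau$. Now the horizontal walls are drawable unless $\tau$ and $\tau_2$ meet a common horizontal line $\ell$.

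If $Y$ does not cross $\ell$, shrink the region between $\tau$ and $\tau_2$ to its branch at $\ell$ containing $Y$. The two walls then act as one in Lemma~\ref{lem:tame}. If $Y$ crosses $\ell$, then $\tau_2$ does not cross $\sigma$, and $\tau$ is not a chord. So no slits are staggered, and $\tau$ crosses $\sigma$ above and below $Y$. It passes $Y$ through a slit, and the atom behind this slit misses $\sigma$ and $X'$. One of the three or more atoms along $\sigma$ meets neither of these two, and Lemma~\ref{lem:ring}(a) applies.

It remains to consider a vertical pair that starts with $s$. If the original wall $s'$ is not beyond this wall $s$, then Lemma~\ref{lem:pair} may be applied with the latter and the region beyond it added to $Z$, unless the two walls cross. Crossing walls contradict Proposition~\ref{pro:cross}, because of $ttt'$. A second pair that starts with $s'$ is the case already treated. A second pair that starts with $s$ gives $s'ss'$ before $\tau$. Finally, if the original wall $s'$ is beyond the new wall $s$, then we have $ss's$ before $\tau$. In the last two cases $ttt'$ provides the atoms of (N1).
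\end{proof}

This proves Theorem~\ref{thm:walls}.

\section{Mappings with active pivots}\label{sec:active}

\begin{thm}\label{thm:active}
Suppose that $P$ contains none of the configurations of Section~\ref{sec:piv}, and that no set of walls defines a surjective mapping. Then no good mapping of $P$ is surjective.
\end{thm}

Under these hypotheses \eqref{eq:F} holds. So does Lemma~\ref{lem:slits}(c), because its proof only uses Lemma~\ref{lem:overlap} and surjective mappings defined by walls. The following lemma applies to every good mapping and in all four directions.

\begin{lem}\label{lem:thread}
Follow the horizontal curve from the left end $u$ of an active pivot $K$, away from $K$, up to the next junction or the outer boundary. This thread does not enter the column of $K$. Either it ends at a junction of a pivot in a column to the left of $K$, or it crosses every far vertical chord to the left of $K$.
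\end{lem}
\begin{proof}
The thread enters no row containing a pivot. If it entered the column, then together with the column it would enclose the vertical curve leaving $u$. That curve can cross neither of them, and the enclosed region contains no junction and no outer boundary. The second claim now follows from Lemma~\ref{lem:far}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:active}]
Fix a good mapping with an active pivot. A \emph{conflict} is a piece $\delta$ of a curve between consecutive junctions, which is a stem at a pivot $K$ and a bar at a pivot $H$. We first exclude conflicts. Let $K=[0,1]^2$, let $\delta$ leave its left end $u$, and let $c$ be the horizontal gap of $H$ and $K$. The band of $K$ is vertical and that of $H$ is horizontal.

\begin{clm}\label{c:adj}
$H$ and $K$ do not lie in adjacent rows.
\end{clm}

Otherwise there are no vertical slits. Say $u=(0,0)$ and $H$ lies below $\delta$. The bottom side of $H$ continues to the right along $y=-1$, and by \eqref{eq:F} it meets no outer boundary for $x\le0$. If it stops before $x=0$, it is a stem of a pivot below $y=-1$. The vertical curve from that junction is then trapped under $\delta$, contrary to Lemma~\ref{lem:thread}. So it reaches $x=0$, and the vertical curve going down from $u$ cannot cross it. That curve therefore reaches an end of a pivot below $y=-1$, and Lemma~\ref{lem:odd} applies.

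\begin{clm}\label{c:straight}
$\delta$ is not straight.
\end{clm}

Otherwise $H$ is in the row of $K$, say with $u=(0,0)$. If $c$ is odd, then by Lemma~\ref{lem:odd} the upper right corner of $H$ is an end. Let $\theta$ be the continuation of the top side of $H$ to the right, up to the next junction or the outer boundary.

The thread $\theta$ does not enter the column of $K$, as it would trap the curve along the left side of $K$. Nor does it cross the ray $\varepsilon$ from the upper end of $H$. This follows from Lemma~\ref{lem:thread} if that end is on the right, and otherwise $\varepsilon$ is far for $K$ and carries a straight crease. If $\theta$ ends on the outer boundary, then Lemma~\ref{lem:row}(i) or Lemma~\ref{lem:far} applies. By Claim~\ref{c:adj}, the top side of $H$ runs straight to the outer boundary if $P$ has no vertical slit. So $\theta$ ends at a pivot $J$ in a higher row $r$, and no two pivots lie in adjacent rows. We make two observations.
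\begin{enumerate}[label=(\arabic*)]
\item No pivot of $r$ in the column of $K$ has its lower left corner as an end. This follows from Lemma~\ref{lem:row}(ii) or Lemma~\ref{lem:odd}.
\item Let a pivot of $r$ with a vertical band have an end between $\varepsilon$ and $x=0$, and not lie in the column of $K$. Its side that is far for $K$ runs straight down to the row of $H$. It can only be the stem of $H$. By the transpose of Claim~\ref{c:adj}, the pivot lies in the column of $H$.
\end{enumerate}

Suppose that $J$ has a vertical band. Then it lies in the column of $H$, and $\theta$ arrives at its right end without entering this column. If $\theta$ starts at an end of $H$, apply Lemma~\ref{lem:far}. Otherwise apply the mirror image of Lemma~\ref{lem:row}(ii), with $H$ and $K$ exchanged.

So $J$ has a horizontal band, and its top side is a straight crease $\tau$. The side of $K$ that is far for $H$ also runs straight. If two pivots lie in adjacent columns, then both sides of $K$ do, and we take the left one. This side and $\tau$ cannot cross, so one of them ends as a stem. By Claim~\ref{c:adj} and the observations, $r$ contains a pivot $K'$ in the column of $K$ whose upper left corner is an end.

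By Lemma~\ref{lem:thread} and (2), the stem going up from $H$ reaches a junction of a pivot $H'$ in $r$. As it cannot cross $\theta$, we have $H'\ne K'$. There are three possibilities.
\begin{itemize}
\item The lower end of $H'$ lies on $\varepsilon$. For even $c$ apply Lemma~\ref{lem:row}(iii). For odd $c$ apply Lemma~\ref{lem:far} if $H'$ is in the column of $H$, and otherwise Lemma~\ref{lem:row}(iii) upside down.
\item The curve passes along a side of $H'$ to its upper end. By (2), $H'$ is in the column of $H$. As $\tau$ reaches it, the upper right corners of $H$ and $H'$ are ends. Apply Lemma~\ref{lem:odd} to $H'$ and $K'$ if $c$ is odd, and Lemma~\ref{lem:row}(ii), rotated by $180^\circ$, if $c$ is even.
\item The curve moves to the right through slits. Then $c$ and the gap of $H$ and $H'$ are even, and the upper right corner of $H'$ is an end. Apply Lemma~\ref{lem:odd} to $H'$ and $K'$.
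\end{itemize}

\begin{clm}\label{c:none}
There is no conflict.
\end{clm}

By Claim~\ref{c:straight} a straight crease containing a bar never ends as a stem, and $\delta$ uses a slit.

Suppose that $H$ is in the row of $K$, with $\delta$ above it. The bottom side of $H$ cannot reach $K$. If it ends on the outer boundary, then Lemma~\ref{lem:row}(i), \ref{lem:far} or~\ref{lem:odd} applies. Otherwise it leaves through a slit strictly between $H$ and $K$. We then have vertical slits of both classes and at least five consecutive vertical chords, contrary to Lemma~\ref{lem:slits}(c).

If $H$ is in the column of $K$, then the vertical curve from $u$ is enclosed by $\delta$ and must be the stem of $H$. This is the transpose of the previous case.

So let $H$ lie below and to the left of $K$. Let $\tau$ be the chord along the bottom side of $H$, and $\sigma$ the chord along the side of $K$ that is far for $H$. Both are creases along their whole length. By \eqref{eq:F}, $\sigma$ is the right side of $K$, and the two chords have a common endpoint. The vertical curve from $u$ cannot cross $\tau$, so it ends at a pivot $J$ in the row of $H$. This pivot has a horizontal band. Its top side, continued to the right, is enclosed by that curve, $\sigma$ and $\tau$, and has nowhere to end. This proves Claim~\ref{c:none}.

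\medskip
Thus all curves containing bars are walls. The curves with stems link up across the pivots into \emph{tracks}. A track separates $P$, and deleting it changes the mapping only on one side, by a reflection which fixes the types of its pivots. Consecutive pivots on a track have the same type, since otherwise Lemma~\ref{lem:odd} applies. Call a wall \emph{plain} if it has no junction.

\begin{clm}\label{c:plain}
A plain vertical wall does not separate two active pivots, and it is near for the active pivots in the closest column.
\end{clm}

Take such a closest pivot, and apply Lemma~\ref{lem:thread} in the direction of the wall. The thread meets no junction in a further column, so it crosses all far chords. A far wall is a chord by \eqref{eq:F}, and the thread cannot cross it. Nor could the thread cross the far side of an active pivot beyond the wall. This proves the claim. In particular no two curves cross, because a crease along the axis of a slit would be a plain far chord.

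\begin{clm}\label{c:type}
All tracks have the same type.
\end{clm}

Otherwise take tracks $\gamma,\gamma'$ of types $f\ne g$ which are not separated by a third. Delete all other tracks and then all plain walls. By Claim~\ref{c:plain} the types do not change.

Cut $P$ along the bands of $\gamma$, and call the parts containing stems of $\gamma$ its \emph{flanks}. If only $\gamma$ and its bands are creased, then all other parts are mapped to $f$. If pivots of $\gamma$ and $\gamma'$ lie on the same side of a common wall, then $f=g$, so this does not happen.

Suppose that a flank of $\gamma$ above its pivot $H$ contains a pivot $K$ of $\gamma'$, and choose $K$ lowest. Apply Lemma~\ref{lem:thread} downwards from $K$, in the mapping given by $\gamma'$ and its bands. The thread cannot end at a lower pivot and cannot leave the flank. So it does not cross the far side of $H$, a contradiction.

Hence neither track has a pivot in a flank of the other. The two tracks with their bands are then disjoint, and the region between them is mapped both to $f$ and to $g$. This proves Claim~\ref{c:type}.

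\medskip
Let $f$ be the common type. Deleting all tracks but one does not affect which squares cover the face opposite to $f$. Every square $q$ is reached, through nested plain walls, from a square $q_0$ next to the track or its bands. By Claim~\ref{c:plain} these walls have only one vertical and one horizontal class, so the images of $q$ and $q_0$ share the corresponding corner. If $q_0$ is mapped to $f$, then this corner is on $f$. If $q_0$ is in a flank, then we may take the class parallel to the bands to be the near one, and again the corner is on $f$. So the face opposite to $f$ is not covered.
\end{proof}

\section{The algorithm}\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A folding gives a good surjective mapping by \cite[Lem.~9]{aich19}. Conversely, let such a mapping exist. By Theorem~\ref{thm:active}, $P$ has a non-simple hole, a configuration from Section~\ref{sec:piv}, or a surjective mapping defined by walls. In each case $P$ folds. It remains to test these three conditions.

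The first is immediate. For the second, try all choices of at most four pivots with their ends, and of a chord, flap or hinge. The required thread is then a path in the graph of grid edges of one direction and slits of the other, after deleting the edges which it must avoid.

For the third, let $G=\langle s,s'\rangle*\langle t,t'\rangle$ be the free product of two Klein four-groups. The word of a square gives an element of $G$, which determines its image. Mappings defined by walls correspond to maps from the squares to $G$ under which the two squares at an edge of class $x$ have images $a,a$ or $a,ax$. Here pivots are closed and tongues are kept.

By Lemma~\ref{lem:nets} and the first two paragraphs of the proof of Proposition~\ref{pro:cross}, it suffices to use the set $M$ of products of at most five elements of the two factors. If walls of both directions cross, these four walls already cover $\Ccal$. The Cayley graph on $M$ is a finite tree of $4$-cycles. It is therefore a median graph, and we use the standard description of these by half-spaces, see~\cite{bc}.

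Each $4$-cycle of $M$ has two pairs of opposite edges, and each such pair is a cut with a single label. A choice of one side for each cut comes from a vertex if and only if any two chosen sides meet. Take one Boolean variable for each square and each cut, and impose these clauses of size two. For two squares glued along an edge of class $x$, require equal values on all cuts not labelled $x$. As the edges labelled $x$ form a matching, this says that their images are equal or differ by $x$.

Finally, try all choices of six squares, and of six elements of $M$ that cover $\Ccal$ as their images. For a polyomino with $n$ squares this gives $O(n^6)$ instances of \textsc{2-Sat} of size $O(n)$. Each can be solved in linear time~\cite{apt}.
\end{proof}

\section*{Conclusion and open problems}

For polyominoes without crowded L-slits, foldability onto the cube is a combinatorial property which can be tested in polynomial time. At a crowded L-slit, the row and the column through the fourth corner need not cross, so the local rule of Section~\ref{sec:map} fails. Both attached sides of the inner square can then be creases, with a vertical stem at one end and a horizontal stem at the other. Section~\ref{sec:active} does not cover such mappings.

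\begin{opr}
Does Theorem~\ref{thm:main} hold for polyominoes with crowded L-slits?
\end{opr}

A positive answer would complete the proof of the conjecture in~\cite{all}. Lemma~\ref{lem:graph} does not depend on the target, which suggests a second question.

\begin{opr}
Can foldability onto every fixed polycube be decided in polynomial time?
\end{opr}

\begin{thebibliography}{9}
\bibitem{aich19} O.~Aichholzer, H.~A. Akitaya, K.~C. Cheung, E.~D. Demaine, M.~L. Demaine, S.~P. Fekete, L.~Kleist, I.~Kostitsyna, M.~L\"offler, Z.~Mas\'arov\'a, K.~Mundilova, and C.~Schmidt. Folding polyominoes with holes into a cube. \emph{Comput. Geom.}, 93:101700, 2021.
\bibitem{aich18} O.~Aichholzer, M.~Biro, E.~D. Demaine, M.~L. Demaine, D.~Eppstein, S.~P. Fekete, A.~Hesterberg, I.~Kostitsyna, and C.~Schmidt. Folding polyominoes into (poly)cubes. \emph{Internat. J. Comput. Geom. Appl.}, 28(3):197--226, 2018.
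\bibitem{all} O.~Aichholzer, F.~Lehner, and C.~Lindorfer. Folding polyominoes into cubes. arXiv:2402.14965, 2024.
\bibitem{apt} B.~Aspvall, M.~F. Plass, and R.~E. Tarjan. A linear-time algorithm for testing the truth of certain quantified Boolean formulas. \emph{Inform. Process. Lett.}, 8(3):121--123, 1979.
\bibitem{bc} H.-J. Bandelt and V.~Chepoi. Metric graph theory and geometry: a survey. \emph{Contemp. Math.}, 453:49--86, 2008.
\bibitem{puzzle} N.~Beluhov. Cube folding. Online puzzles, 2014.
\bibitem{czaj} K.~Y. Czajkowski, E.~D. Demaine, M.~L. Demaine, K.~Eppling, R.~Kraft, K.~Mundilova, and L.~Smith. Folding small polyominoes into a unit cube. In \emph{Proc. 32nd Canadian Conference on Computational Geometry}, 2020.
\bibitem{ls} F.~Lehner and B.~Shirley. Bounding the number of holes required for folding rectangular polyominoes into cubes. arXiv:2510.18197, 2025.
\end{thebibliography}

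\end{document}
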